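\documentclass[twocolumn,amsmath,amssymb,10pt,nofootinbib]{revtex4}
\usepackage[breaklinks,colorlinks,citecolor=blue]{hyperref}

\begin{document}

\title{A graceful exit for geometrical inflation in interacting group field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Interactions in a group field theory condensate can drive inflation without an inflaton, but it has been argued that a recollapse follows almost at once, leaving no room for a radiation era. We first determine the optimal form of this obstruction for a single mode. We then remove it by coupling the growing mode to an oscillating one through a real polynomial potential of order at most six. For an open set of initial data, we prove that the mean-field equations give a bounce, an arbitrarily long quasi-de Sitter stage, and a decelerated expansion that lasts forever. The three possible couplings between the densities of the modes yield the expansion laws of dust, of radiation, and of a massless scalar field. All errors are bounded uniformly in time and in the number of e-folds. With a third mode, inflation is followed by radiation-like, matter-like and dark energy eras, with independently adjustable transitions.
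\end{abstract}
\maketitle

\section{Introduction}

Group field theory (GFT) describes quantum geometry as a many-body system whose quanta are elementary cells of space. Homogeneous universes correspond to condensates of these quanta \cite{GOS}. Without interactions, the volume of the condensate bounces and then follows the classical Friedmann equation \cite{OSW}.

De Cesare, Pithis and Sakellariadou found that two self-interactions of a single mode can extend the acceleration around the bounce to any number of e-folds \cite{dCPS}. De Sousa, Barrau and Martineau raised two objections \cite{DBM}. The term that ends inflation also stops the expansion, after a further growth of the scale factor by only about $5/2$. In addition, this term dilutes too slowly for a radiation era to begin. They argued that more general polynomial potentials do not help.

Other studies have enlarged the model. With two uncoupled modes, Oriti and Pang also found that a long inflation ends in a collapse \cite{OP}. The closest positive result is due to Marchetti, Ladst\"atter and Oriti \cite{MLO}, who obtained slow-roll inflation and evidence for a subsequent non-accelerating phase. Their inflationary interaction is not Hermitian, so that one of the two variational equations must be discarded, and they left the Hermitian case open. Granata and Oriti studied Hermitian interactions for uncoupled modes and found a de Sitter attractor \cite{GO}. Finally, Calcinari {\it et al.} derived dust-like and dark energy terms from quartic and sextic interactions, and asked whether the correspondence between interaction order and equation of state survives couplings between modes \cite{CGOP}.

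In this work, we show that such couplings answer both objections of \cite{DBM}, with a real action and a conserved clock momentum. The underlying idea is borrowed from inflaton model building, where a heavy field is known to flatten the potential of a light one by adjusting to it \cite{DHSW}. Its application to GFT condensates is, to our knowledge, new, as is the control of the resulting dynamics over the whole history.

Section \ref{sec:frame} sets up the effective equations. Section \ref{sec:one} establishes what a single mode can achieve. The two-mode model and the main result are given in Section \ref{sec:two}, and the proof in Section \ref{sec:proof}. Section \ref{sec:late} derives the cosmological history and the conditions it places on the parameters.

\section{Effective cosmology of GFT condensates}
\label{sec:frame}

We work at the same mean-field level as \cite{dCPS,DBM}. The condensate is described by complex amplitudes $\sigma_i(\phi)$, where the massless scalar field $\phi$ serves as a clock. The Lagrangian and the volume are
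\begin{equation}
L=\frac12\sum_i|\partial_\phi\sigma_i|^2-U,\qquad V=\sum_iV_i|\sigma_i|^2,
\label{L}
\end{equation}
where $U$ is real and $V_i>0$ is the volume of one quantum in mode $i$. The GFT energy $E=\frac12\sum_i|\partial_\phi\sigma_i|^2+U$ is conserved. If $U$ is invariant under a common phase rotation, so is $Q=\sum_i{\rm Im}(\bar\sigma_i\partial_\phi\sigma_i)$, and the clock momentum is $\pi_\phi=\hbar Q$ \cite{OSW}.

With $a\propto V^{1/3}$ and cosmic time $dt=V d\phi/\pi_\phi$, one has
\begin{equation}
H=\frac{\pi_\phi\,\partial_\phi V}{3V^2},\quad
\frac{\ddot a}{a}=\frac{\pi_\phi^2}{3V^4}\Big[V\partial_\phi^2V-\frac53(\partial_\phi V)^2\Big].
\label{Hdef}
\end{equation}
The effective equation of state is
\begin{equation}
w=-\frac13-\frac{2\ddot a}{3aH^2}=3-\frac{2V\partial^2_\phi V}{(\partial_\phi V)^2}.
\label{wdef}
\end{equation}

For one mode of modulus $\rho$, the general potential considered in \cite{DBM} leads to
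\begin{equation}
(\partial_\phi\rho)^2=2E-\frac{Q^2}{\rho^2}+m^2\rho^2-2\sum_{k=3}^n\frac{\lambda_k}{k}\rho^k,
\label{one}
\end{equation}
with $m^2\ge0$. A dominant term of order $k$ gives $w=2-k/2$. A de Sitter stage thus corresponds to $k=6$, acceleration to $k>14/3$, and radiation to the non-integer value $k=10/3$.

\section{Limits of single-mode inflation}
\label{sec:one}

We first ask how long the recollapse can be postponed by tuning all the couplings in Eq.~\eqref{one}. Consider the solutions that expand with $\ddot a\ge0$ from $e^{-N}a_e$ to $a_e$, and then with $\ddot a\le0$ from $a_e$ to $a_d$. Let $\mathcal R_n(N)$ be the supremum of $a_d/a_e$ over these solutions and over all potentials of order at most $n$. It does not increase with $N$.

\medskip
{\bf Proposition 1.} {\it Write $n=2k+4+l\ge6$ with $l\in\{0,1\}$, and let $\xi_n$ be the smallest zero in $\rho$ of the Jacobi polynomial $P_k^{(l,-2/3)}(2\rho-1)$. Then}
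\begin{equation}
\lim_{N\to\infty}\mathcal R_n(N)=\xi_n^{-2/3}.
\label{sharp}
\end{equation}

To prove this, note that $a\propto\rho^{2/3}$ and that $\dot a^2$ is proportional to $f=\rho^{-14/3}(\partial_\phi\rho)^2$. This function is a combination of the powers $\rho^{i-14/3}$, $-2\le i\le n$, and $\ddot a$ has the sign of $df/d\rho$.

Let $\xi\in(0,1)$ be such that $\mathcal R_n(N)>\xi^{-2/3}$ for every $N$. After rescaling $\rho$ and $f$, we obtain functions with $f(\xi)=1$ and $0\le f\le1$ on $[e^{-3N/2}\xi,1]$, which increase up to $\xi$ and then decrease. They form a bounded set in a finite-dimensional space, so a subsequence converges as $N\to\infty$. The limit is bounded on $(0,1]$ and therefore contains only the powers with $i\ge5$. It satisfies $f(0)=0$ and
\begin{equation}
\frac{df}{d\rho}=\rho^{-2/3}(\xi-\rho)S(\rho),
\label{fS}
\end{equation}
where $S\not\equiv0$ is a polynomial of degree at most $n-6$, non-negative on $[0,1]$. The condition $f(1)\ge0$ becomes
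\begin{equation}
\xi\ge\frac{\int_0^1\rho\,S\,\rho^{-2/3}d\rho}{\int_0^1S\,\rho^{-2/3}d\rho}.
\label{mean}
\end{equation}

Minimizing this ratio is a classical problem of Chebyshev \cite{Szego}. We use the Gauss quadrature ($l=0$) or the Gauss--Radau quadrature ($l=1$) for the weight $\rho^{-2/3}$. Its nodes are the zeros $\xi_n=\rho_1<\dots<\rho_k$ of the above Jacobi polynomial, together with $1$ if $l=1$. It has positive weights and is exact up to degree $2k-1+l=n-5$. The ratio in Eq.~\eqref{mean} is thus an average of the nodes, and $\xi\ge\xi_n$.

Conversely, the ratio equals $\xi_n$ for $S=(1-\rho)^l\prod_{i\ge2}(\rho-\rho_i)^2$. Given $\xi\in(\xi_n,1)$, add to this $S$ a positive constant so small that Eq.~\eqref{mean} holds strictly. Equation \eqref{fS} then defines $\lambda_5,\dots,\lambda_n$ such that $f>0$ on $(0,1]$, with a non-degenerate maximum at $\xi$. A small charge adds the increasing term $-Q^2\rho^{-20/3}$. As $Q\to0$, the bounce tends to $\rho=0$, the acceleration lasts until $\xi+o(1)$, and the deceleration lasts at least until $\rho=1$. This proves Eq.~\eqref{sharp}.

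\medskip
For $n=6$ the limit is $4^{2/3}\simeq2.52$, so the value found in \cite{DBM} is optimal at that order. For $n=7$ and $n=8$ it is $3.66$ and $5.42$. At large $n$ it behaves as $(n/j_1)^{4/3}$, where $j_1\simeq1.24$ is the first positive zero of the Bessel function $J_{-2/3}$ (\cite{Szego}, Theorem 8.1.2). In this limit, twenty e-folds of deceleration would require interactions of order above $10^6$.

One may hope instead to use the phase of the condensate, as in \cite{MLO}. The Hermitian version of that model, however, has no exit. Here $Q$ is not conserved, and $\pi_\phi$ is treated as an independent constant \cite{MLO,GO}.

\medskip
{\bf Proposition 2.} {\it Let $U=-m^2|\sigma|^2/2+U_n$, where $U_n$ is any real homogeneous polynomial of degree $n\ge5$ in $\sigma,\bar\sigma$. Suppose that at some time $\partial_\phi\rho>0$ and
\begin{equation}
\Delta\equiv\frac{(n/2-1)m^2\rho^2+n|E|}{(\partial_\phi\rho)^2}<\frac n2-\frac73 .
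\end{equation}
Then $w<-1/3$ at all later times.}

\medskip
Indeed, the equation of motion, homogeneity and energy conservation give the virial identity
\begin{equation}
\frac12\partial_\phi^2(\rho^2)=\Big(1+\frac n2\Big)|\partial_\phi\sigma|^2-\Big(\frac n2-1\Big)m^2\rho^2-nE.
\end{equation}
Since $|\partial_\phi\sigma|\ge|\partial_\phi\rho|$, Eq.~\eqref{wdef} yields $w\le2-n/2+\Delta<-1/3$. As long as this holds, $d\ln(\partial_\phi\rho)^2/d\ln\rho=4-2w>14/3$. Hence $\partial_\phi\rho$ grows and $\Delta$ does not, so the hypothesis is preserved.

\section{A completion with two modes}
\label{sec:two}

Depending on the signs of its kinetic coefficients, a free GFT mode either grows exponentially or oscillates \cite{Gielen}. Oscillating modes are usually dropped because they contribute little to the volume. We keep one of them, $\sigma_2$, and take
\begin{align}
U={}&-\frac{m^2}{2}|\sigma_1|^2+\frac{M^2}{2}|\sigma_2|^2-g|\sigma_1|^2\,{\rm Re}(\bar\sigma_1\sigma_2)\nonumber\\
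&+\frac hq|\sigma_1|^p|\sigma_2|^q+\frac{\lambda_6}{6}|\sigma_1|^6,
\label{U}
\end{align}
with $M,g,h>0$ and
\begin{equation}
(p,q)=(2,2),\ (2,4)\ \text{or}\ (4,2).
\end{equation}
These are all the monomials of order at most six that couple the densities $|\sigma_1|^2$ and $|\sigma_2|^2$. The coupling $\lambda_6\le0$ serves only to describe dark energy and may be set to zero. The potential is real and invariant under a common phase rotation.

Define $\varepsilon,X>0$ by
\begin{equation}
g=\varepsilon M^2X^{-2},\qquad h=\varepsilon^{2-q}M^2X^{2-p-q}.
\label{scales}
\end{equation}
In the three cases this gives, respectively, $\varepsilon=g/h$, $\varepsilon^4=g^2/(hM^2)$ and $\varepsilon^2=g^2/(hM^2)$. We set $\sigma_1=Xx$ and $\sigma_2=\varepsilon Xy$, view $x$ and $y$ as vectors of $\mathbb R^2$, and write $r=|x|$. A prime denotes the derivative with respect to $\tau=\varepsilon M\phi$. Up to a constant factor,
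\begin{align}
L&=\tfrac12|x'|^2+\tfrac12\varepsilon^2|y'|^2+W,\\
W&=c_2r^2+c_6r^6+r^2x\cdot y-\tfrac12|y|^2-\tfrac1q r^p|y|^q,
\end{align}
where $c_2=m^2/(2\varepsilon^2M^2)$ and $c_6=-\lambda_6M^2/(6g^2)$. The rescaled energy is $c_0=E/(\varepsilon MX)^2$.

For small $\varepsilon$, one expects $y$ to stay near the maximum of $W$ at fixed $x$. As $W$ is strictly concave in $y$, this maximum is unique. It lies at
\begin{equation}
Y(x)=\frac{r^2x}{1+z},\qquad z(1+z)^{q-2}=r^{p+3q-6},
\label{Y}
\end{equation}
where $z=r^ps^{q-2}$ and $s=|Y|$. The last three terms of $W$ there add up to
\begin{equation}
F(r)=\frac{r^6}{(1+z)^2}\Big(\frac12+\frac{q-1}{q}z\Big).
\label{F}
\end{equation}
The effective order of this interaction is
\begin{equation}
n_F\equiv\frac{d\ln F}{d\ln r}=\frac{6q+2(3q-p)z}{q+2(q-1)z}.
\end{equation}
It {\it decreases} from $6$ to $n_\infty=(3q-p)/(q-1)$ as $r$ grows, while $F$ remains positive. In Eq.~\eqref{one}, by contrast, a sum of positive interaction terms has a non-decreasing effective order, so that a negative term is needed to end inflation. Table \ref{tab} lists the values of $w_F=2-n_F/2$.

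\begin{table}[t]
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{ccccc}
\hline
$(p,q)$ & $w_F$ & $r_e$ & $n_\infty$ & $w_\infty$\\
\hline
$(2,2)$ & $-1/(1+z)$ & $2^{1/2}$ & $4$ & $0$\\
$(2,4)$ & $(z-2)/(3z+2)$ & $(50/27)^{1/8}$ & $10/3$ & $1/3$\\
$(4,2)$ & $(z-1)/(z+1)$ & $2^{-1/4}$ & $2$ & $1$\\
\hline
\end{tabular}
\caption{In each model, $w_F$ increases from $-1$ to $w_\infty$ and crosses $-1/3$ at $r=r_e$.}
\label{tab}
\end{table}

It remains to show that $y$ does follow $Y$. The classical results on strong constraining forces \cite{RU} concern a fixed time interval and fixed data. They do not suffice here, because the expansion feeds energy into the oscillations during infinitely many e-folds.

Put $u=y-Y(x)$ and
\begin{equation}
K(r)=c_0+c_2r^2+c_6r^6+F(r).
\end{equation}
Expanding $|Y+u|^q$ gives the exact identity $W=K-c_0-D$, where
\begin{equation}
D(x,u)=\tfrac12(1+z)|u|^2+\chi r^2b^2,\quad b=Y\cdot u+\tfrac12|u|^2,
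\label{D}
\end{equation}
with $\chi=0$ for $q=2$ and $\chi=1$ for $q=4$. The energy of the oscillations is
\begin{equation}
\mathcal E=\tfrac12\varepsilon^2|u'|^2+D.
\end{equation}
We give the initial data at a time $\tau=0$ at which $x\cdot x'=0$, and define $r_0=r(0)$ and
\begin{equation}
n_K=\frac{d\ln K}{d\ln r},\qquad \beta=\frac{r_0^2K(r_0)}{r^2K(r)}.
\end{equation}

\medskip
{\bf Theorem.} {\it There is $\zeta_0>0$ with the following property. Assume that $0<r_0\le1/4$, $0\le c_0\le r_0^2$, $0\le c_2,c_6\le1$, and
\begin{equation}
\varepsilon\le\zeta\le\zeta_0,\qquad \mathcal E(0)\le\zeta^2K(r_0).
\label{hyp}
\end{equation}
Then $Q\neq0$ and the solution exists for all cosmic times. The volume has a single stationary point, a bounce at $r=r_0[1+O(\zeta)]$, and it diverges in both time directions. At all times, $V=V_1X^2r^2[1+O(\zeta^2)]$ and
\begin{align}
H^2&=H_*^2\,\frac{2K}{r^6}\,\big[1-\beta+O(\zeta)\big],\label{Fried}\\
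\frac{\ddot a}{a}&=H_*^2\,\frac{3K}{2r^6}\Big[n_K-\frac{14}{3}+\frac{20}{3}\beta+O(\zeta)\Big],\label{Ray}
\end{align}
where $H_*=2\pi_\phi g/(3V_1M)$. The number $\zeta_0$ and the constants in the error terms depend only on $V_2/V_1$. For $(p,q)=(2,4)$, the errors also tend to zero as $r\to\infty$.}

\medskip
The hypotheses are met by taking $u=u'=0$ and $x'\perp x$, with $|x'|$ fixed by $c_0$. With strict inequalities they define an open subset of the hypersurface $x\cdot x'=0$. The flow crosses it transversally by Eq.~\eqref{Pp} below, so these solutions fill an open region of the eight-dimensional phase space.

\section{Control of the oscillating mode}
\label{sec:proof}

We now prove the theorem. By time reversal it is enough to consider $\tau\ge0$. The letter $C$ denotes constants that depend at most on $V_2/V_1$. The main task is to show that $\delta\equiv\mathcal E/K$ remains of order $\zeta^2$.

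\medskip
{\it Algebraic bounds.} Equations \eqref{Y} and \eqref{F} give $s\le\min(r,r^3)$, $F\ge\frac12(1+z)s^2$, $0\le n_K\le6$, and
\begin{equation}
r\frac{dz}{dr}=(p+3q-6)\frac{z(1+z)}{1+(q-1)z}\le8z.
\label{zr}
\end{equation}
Differentiating again gives $r^2|d^2z/dr^2|\le Cz$. The derivatives of $Y$ with respect to $x$ therefore obey
\begin{equation}
|\partial Y|\le Cs/r,\qquad|\partial^2Y|\le Cs/r^2.
\label{dY}
\end{equation}
For $q=4$ we also have $r|b|\le\sqrt D$, $rs|u|\le\sqrt{2D}$ and $rs^2\le\sqrt{2F}$. We differentiate Eq.~\eqref{D}, treating $x$ and $u$ as independent and using $u\cdot\nabla_ub=2b-Y\cdot u$. This gives
\begin{equation}
\begin{gathered}
r|\nabla_xD|+|u\cdot\nabla_uD|\le CD,\\
s|\nabla_uD|\le C\big(\sqrt{FD}+D\big).
\end{gathered}
\label{dD}
\end{equation}
The equations of motion and energy conservation read
\begin{gather}
x''=\nabla K-\nabla_xD+(\partial Y)^T\nabla_uD,\label{eomx}\\
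\varepsilon^2y''=-\nabla_uD,\label{eomy}\\
\tfrac12|x'|^2+\tfrac12\varepsilon^2|y'|^2+D=K.\label{en}
\end{gather}
Equation \eqref{eomy} implies
\begin{equation}
\mathcal E'=\nabla_xD\cdot x'-\varepsilon^2u'\cdot Y''.
\label{Ep}
\end{equation}

\medskip
{\it Motion of the growing mode.} Consider an interval starting at $\tau=0$ on which $\delta\le\eta^2$. Here $\zeta<\eta\le\eta_0$, and $\eta_0$ is a small constant. None of the constants $C$ depends on $\eta$. Equations \eqref{dY}--\eqref{en} give $|x'|^2\le2K$ and
\begin{equation}
\begin{gathered}
\varepsilon|y'|\le C\eta\sqrt K,\qquad |x'|^2=2K[1+O(\eta^2)],\\
r|x''-\nabla K|\le C\eta K,\qquad |Y''|\le CsK/r^2.
\end{gathered}
\label{boot}
\end{equation}
It follows that $P\equiv x\cdot x'=rr'$ satisfies
\begin{equation}
P'=|x'|^2+x\cdot x''=(2+n_K)K\,[1+O(\eta)].
\label{Pp}
\end{equation}
Thus $r$ increases. Multiplying by $2P$ gives $(P^2)'=2(r^2K)'[1+O(\eta)]$. Since $r^2K$ increases, this integrates to
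\begin{equation}
r'^2=2K(1-\beta)\,[1+O(\eta)].
\label{rp}
\end{equation}
The error is relative, even at the turning point. As $\beta\le r_0^2/r^2$, we have $r'^2\ge K(1-r_0^2/r^2)$ for small $\eta_0$. Consequently
\begin{equation}
\int_0^\tau\!\sqrt K\,d\tau\le r,\qquad |x'_\perp|^2\le CK\,(r^{-2}+\eta),
\label{length}
\end{equation}
where $x'_\perp$ is the part of $x'$ orthogonal to $x$. Equation \eqref{Ep} now gives
\begin{equation}
\delta'\le\frac{\nabla_xD\cdot x'}{K}-n_K\frac{r'}{r}\delta+C\varepsilon\frac{s}{r^2}\sqrt{K\delta}.
\label{dp}
\end{equation}

\medskip
{\it Through inflation.} Let $R\ge1$ be a constant, to be chosen below. For $r\le R$, the quantities $dz/dr$, $s/r^2$, $K$ and $|u|$ are bounded by a constant $C_R$, and so $|b|\le C_R|u|$. Differentiating Eq.~\eqref{D} then gives $|\nabla_xD|\le C_RD$, without the factor $1/r$ of Eq.~\eqref{dD}. Hence $\delta'\le C_R\sqrt K(\delta+\varepsilon^2)$. Gr\"onwall's lemma and Eq.~\eqref{length} yield
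\begin{equation}
\delta\le C_R\,\zeta^2\qquad(r\le R).
\label{early}
\end{equation}
This bound is independent of $r_0$, and thus of the duration of inflation.

\medskip
{\it After inflation, $p=2$.} For $r\ge R$, $r'$ is comparable to $\sqrt K$, and we use $\ln r$ as the variable. If $q=2$, then $r\partial_rD=z|u|^2\le2D$. If $q=4$, let $\gamma=d\ln s/d\ln r=(3+z)/(1+3z)$. Then
\begin{align}
r\partial_rD&=(1+\gamma)z|u|^2+2r^2b^2+2\gamma r^2b\,Y\cdot u\nonumber\\
&\le(2+3\gamma)D,
\label{rad}
\end{align}
where we used $2r^2|b\,Y\cdot u|\le2r^2b^2+\frac12z|u|^2$. At large $r$, these two growth rates tend to $2$ and $3$.

On the other hand, $n_KK\ge n_\infty(K-c_0-c_2r^2)$, and $(c_0+c_2r^2)/F\to0$ uniformly in the parameters. Thus $n_K\ge n_\infty-o(1)$, with $n_\infty=4$ and $10/3$ respectively. In both cases $K$ grows faster than the oscillation energy can. The velocity $x'_\perp$ adds at most $C(R^{-1}+\sqrt{\eta_0})$ to the growth rate, by Eqs.~\eqref{dD} and \eqref{length}. We can therefore fix $R$ and $\eta_0$ so that Eq.~\eqref{dp} gives
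\begin{equation}
\frac{d\delta}{d\ln r}\le-\frac\delta4+C\varepsilon\frac sr\sqrt\delta\le-\frac\delta8+C\varepsilon^2\frac{s^2}{r^2}.
\label{late2}
\end{equation}
Since $s\le r$, this and Eq.~\eqref{early} imply $\delta\le C\zeta^2$.

\medskip
{\it After inflation, $p=4$.} The previous argument is too crude in this case, and we use the adiabatic invariant. With $\Omega^2=1+r^4$, Eq.~\eqref{eomy} reads $\varepsilon^2u''+\Omega^2u=-\varepsilon^2Y''$. Define
\begin{equation}
I=\frac{\mathcal E}{\Omega}+\varepsilon^2\kappa\,u\cdot u',\qquad\kappa=\frac{\Omega'}{2\Omega^2}.
\end{equation}
On differentiation, the terms in $|u|^2$ and $|u'|^2$ cancel:
\begin{equation}
I'=\varepsilon^2\kappa'\,u\cdot u'-\varepsilon^2\Big(\frac{u'}{\Omega}+\kappa u\Big)\cdot Y''.
\end{equation}
For $r\ge1$, put $\theta=\sqrt K/r^3\le C$. We have $|\kappa|\le C\theta$ and $\varepsilon|u||u'|\le\mathcal E/\Omega$. Since $rr''=P'-r'^2$, we also have $|\kappa'|\le CK/r^4$. For small $\eta_0$, the quantity $\tilde\delta=r^2I/K$ is then within constant factors of $\delta$, and
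\begin{equation}
\frac{d\tilde\delta}{d\ln r}\le(2-n_K+C\varepsilon\theta)\,\tilde\delta+\frac{C\varepsilon}{r^2}\sqrt{\tilde\delta}.
\end{equation}
Let $B=c_6r^6$. From $K\ge r^2/4$, $K-B\le3r^2$ and $(n_K-2)K\ge2B-2c_0$, we obtain
\begin{equation}
2-n_K\le\frac{8}{r^2}-\frac{2B}{K},\qquad\theta\le\frac{6}{r^2}+\frac{CB}{K}.
\end{equation}
For small $\eta_0$ it follows that $d\tilde\delta/d\ln r\le Cr^{-2}(\tilde\delta+\varepsilon^2)$. The coefficient is integrable in $\ln r$. Starting from Eq.~\eqref{early} with $R=1$, we again find $\delta\le C\zeta^2$.

\medskip
{\it Closing the estimate.} In all cases, the assumption $\delta\le\eta^2$ implies $\delta\le C_1^2\zeta^2$, with $C_1\ge1$ independent of $\eta$. Choose $\eta=2C_1\zeta$ and $\zeta_0\le\eta_0/(2C_1)$. By continuity, $\delta$ never reaches $\eta^2$, so all the bounds hold on the maximal interval of existence.

If $r$ were bounded on this interval, $x'$, $u$ and $u'$ would be bounded too. The interval would then be infinite, and Eq.~\eqref{Pp} would force $r$ to diverge. Hence $r\to\infty$.

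\medskip
{\it The volume.} Write $V=V_1X^2v$, with $v=r^2+\nu\varepsilon^2|y|^2$ and $\nu=V_2/V_1$. Since $K(r_0)\le Cr_0^2$, we have $|y(0)|\le Cr_0$. Equations \eqref{boot} and \eqref{length} then give $\varepsilon|y|\le C\zeta r$. Equations \eqref{dD} and \eqref{eomy} give $\varepsilon^2|y\cdot y''|\le C\zeta K$. Therefore
\begin{equation}
\begin{gathered}
v=r^2[1+O(\zeta^2)],\qquad v'=2P+O(\zeta^2r\sqrt K),\\
v''=2K\,[2+n_K+O(\zeta)].
\end{gathered}
\label{v}
\end{equation}
For small $\zeta_0$, $v$ is strictly convex. It diverges at both ends, so it has exactly one stationary point. There, Eq.~\eqref{rp} gives $1-r_0^2/r^2\le1-\beta=O(\zeta^4)$.

The charge is proportional to $x\wedge x'+\varepsilon^2y\wedge y'$. At $\tau=0$ this has modulus $r_0\sqrt{2K(r_0)}\,[1+O(\zeta^2)]\neq0$, and by complex conjugation we may take $Q>0$. Inserting Eqs.~\eqref{rp} and \eqref{v} into Eq.~\eqref{Hdef} gives Eqs.~\eqref{Fried} and \eqref{Ray}. As $H$ is bounded and $V$ diverges, cosmic time covers the whole real line.

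Finally, for $(p,q)=(2,4)$ one has $s/r\to0$, so $\delta\to0$ by Eq.~\eqref{late2}. The pointwise estimates hold with $\eta$ replaced by $\sqrt\delta+\varepsilon s/r$, which tends to zero. The two integrated estimates, on $P^2$ and $\varepsilon|y|$, inherit this decay because $r^2K$ and $r$ diverge. This completes the proof.

\section{Cosmological history and constraints}
\label{sec:late}

Let us first take $c_6=0$ and $c_0+c_2r_0^2\le r_0^6/20$, so that interactions already dominate at the bounce. As $F/r^2$ increases and $F\ge r^6/[2(1+z)]$, the ratio $\omega=(c_0+c_2r^2)/F$ satisfies
\begin{equation}
\omega\le1/9,\qquad\omega\le r_0^4\,(1+r^{-4}).
\end{equation}
For $r\le1/4$ we have $z\le1/16$ and $n_F\ge6-4z$, so that $n_K\ge n_F/(1+\omega)>5$. By Eq.~\eqref{Ray}, the acceleration is uninterrupted from the bounce to $r=1/4$ when $\zeta$ is small. For $r\ge2r_0$, the theorem and $|n_K-n_F|\le6\omega$ give
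\begin{equation}
w=w_F+O\big(\zeta+r_0^4+r_0^2/r^2\big).
\label{wfinal}
\end{equation}

For small $\zeta$ and $r_0$, Table \ref{tab} shows that $\ddot a$ can vanish only at $r=r_e+O(\zeta+r_0^2)$. The Universe thus inflates, with $H\simeq H_*$ for $r_0\ll r\ll1$, during
\begin{equation}
N=\frac23\ln\frac{r_e}{r_0}+O(\zeta+r_0^2)
\end{equation}
e-folds. This number is arbitrarily large at fixed $\zeta$. The Universe then expands and decelerates forever, so the ratio $a_d/a_e$ of Section \ref{sec:one} is infinite. This answers the first objection of \cite{DBM}. The model $(2,2)$ achieves it with quartic interactions only.

The second objection is answered in two ways. In the model $(4,2)$, the late dynamics is
\begin{equation}
\Big(\frac{\partial_\phi V}{V}\Big)^2=4\Big(m^2+\frac{g^2}{h}\Big)\big[1+O(\zeta+r^{-2})\big].
\end{equation}
This is the Friedmann equation of general relativity sourced by the clock, with $3\pi G=m^2+g^2/h$. The condensate term now dilutes as $a^{-6}$, so radiation added to $H^2$ as in \cite{DBM} would come to dominate.

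In the model $(2,4)$, $w$ tends exactly to $1/3$, and the condensate itself gives $H^2\propto a^{-4}$. The order $10/3$ results from the integer exponents in Eq.~\eqref{U} and does not depend on the values of the couplings. At the mean-field level, the correspondence between order and equation of state discussed in \cite{CGOP} therefore does not survive mode coupling. In all three models, Eq.~\eqref{Fried} also gives $H^2\le[1.1+O(\zeta)]H_*^2$ at all times. The exit needs no pre-existing radiation, which avoids the trans-Planckian density noted in \cite{DBM}.

\medskip
A matter-like era is obtained by adding to the model $(2,4)$ a third mode $\sigma_3=\varepsilon X\hat y$ of type $(2,2)$:
\begin{equation}
W\to W+\sqrt\alpha\,r^2x\cdot\hat y-\tfrac12(1+r^2)|\hat y|^2,\quad0<\alpha\le1.
\end{equation}
Its equilibrium is $\hat Y=\sqrt\alpha\,r^2x/(1+r^2)$. With $\hat u=\hat y-\hat Y$, it adds $\hat F=\alpha r^6/[2(1+r^2)]$ to $K$ and $\hat D=\frac12(1+r^2)|\hat u|^2$ to $D$.

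Equations \eqref{dY} and \eqref{dD} hold for each oscillating mode separately, and Eqs.~\eqref{eomx}--\eqref{early} hold after summing over the two. Since $r\partial_r\hat D\le2\hat D$ and $d\ln\hat F/d\ln r\ge4$, the bound \eqref{rad} and the estimate $n_K\ge10/3-o(1)$ are unchanged. The theorem, except for its last sentence, thus holds uniformly in $\alpha$, with constants that also depend on $V_3/V_1$.

For $r\le1/4$, the terms $\hat F$ and $c_6r^6$ have effective order above five. For $r$ of order one, they change $n_K$ by $O(\alpha+c_6)$. Small values of $\alpha$ and $c_6$ therefore preserve inflation and its end. With the normalization $a^3=V/(V_1X^2)$, Eq.~\eqref{Fried} becomes, at large $a$,
\begin{equation}
H^2=H_*^2\Big(\frac{3}{2a^4}+\frac{\alpha}{a^3}+2c_6\Big)\big[1+O(\zeta+a^{-2})\big].
\end{equation}
This is the flat $\Lambda$CDM expansion law. Equality occurs at $a\simeq3/(2\alpha)$, and dark energy takes over at $a^3\simeq\alpha/(2c_6)$. The lengths of the inflationary, radiation-like and matter-like eras can be set independently through $r_0$, $\alpha$ and $c_6$.

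\medskip
Some tuning remains. If $\rho_B=Xr_0$ is the amplitude at the bounce, our choices correspond to
\begin{equation}
\frac{g\rho_B^2}{M^2}\sim\varepsilon e^{-3N},\qquad\frac mM\lesssim\varepsilon e^{-3N}.
\end{equation}
As in \cite{dCPS}, a long inflation requires an exponential hierarchy of parameters. The tolerance $\zeta_0$ on $\varepsilon$ and on the initial excitation, which we have not evaluated numerically, does not depend on $N$. The scale $X$ drops out of the equations, so the occupation numbers can be made as large as desired.

Like the free potential, the potential \eqref{U} is in general unbounded below. To make it confining, as in \cite{dCPS}, one can set $\lambda_6=0$ and add $\mu(|\sigma_1|^2+|\sigma_2|^2)^3$ with $\mu>0$. The volume is then bounded. However, solutions depend continuously on $\mu$ on compact time intervals, so the decelerated era exceeds any prescribed length when $\mu$ is small enough. At the same order six, a single mode is limited to a factor $4^{2/3}$ after a long inflation. By the same argument, any finite part of the history survives all sufficiently small phase-invariant polynomial corrections to $U$.

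\section{Conclusion}

For a single mode with a polynomial potential in $\rho$, the obstruction identified in \cite{DBM} takes the sharp form of Eq.~\eqref{sharp}. A homogeneous Hermitian interaction gives no exit either, whatever its phase dependence. Coupling to one oscillating mode is enough to change the outcome. We have proved that real polynomial interactions of order at most six then produce a bounce, an arbitrarily long inflation, and a permanent exit to a dust-like, radiation-like or stiff expansion.

These results concern the homogeneous mean-field equations. The potential is postulated, as in \cite{dCPS,DBM}, and its mixing terms are absent from kernels that are diagonal in the representation labels. Deriving them from a microscopic model, and testing the hierarchy against quantum corrections, are open problems. The radiation-like era is an expansion law and does not provide a thermal bath. Reheating and the primordial spectra remain to be studied on these backgrounds.

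\end{document}
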